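\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sgn}{sgn}

\title{Traces, ranks and subhomogeneity of multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aleman, Hartz, M\textsuperscript{c}Carthy and Richter proved that the multiplier algebras
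  of the Dirichlet space, the Drury--Arveson space and related spaces on the ball cannot be normed
  by representations of bounded dimension. We give a short proof, based on comparing the trace
  of a Toeplitz matrix with its rank. A single argument covers the sharp range of parameters
  found by Hartz, Richter and Shalit, the classical Dirichlet space, and the smaller weighted
  Dirichlet spaces, for which the first four authors had left the problem open.
  We also prove their theorem on completely isometric subhomogeneity without using
  boundary representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\cH$ be a Hilbert function space with reproducing kernel $K$, and let $\Mult(\cH)$ be its
multiplier algebra. To decide whether a function $\varphi$ lies in the unit ball of $\Mult(\cH)$,
one checks positivity of the Pick matrices
\begin{equation*}
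  \big[ K(x_i,x_j) (1 - \varphi(x_i) \overline{\varphi(x_j)}) \big]_{i,j=1}^n
\end{equation*}
for all finite collections of points $x_1,\ldots,x_n$. Aleman, Hartz, M\textsuperscript{c}Carthy and
Richter \cite{AHMR} asked when the size of these matrices can be kept bounded. Testing on $n$ points
defines the \emph{$n$-point multiplier norm}
\begin{equation}
  \label{eqn:n_point}
  \|\varphi\|_{\Mult(\cH),n} = \sup_{|F| \le n} \big\| \varphi|_F \big\|_{\Mult(\cH|_F)},
\end{equation}
where $\cH|_F$ is the space on $F$ with kernel $K|_{F \times F}$, and the problem is to compare
this quantity with the multiplier norm.

We consider \emph{unitarily invariant spaces} on the unit ball $\bB_d \subset \bC^d$, by which we mean
spaces with a kernel
\begin{equation*}
  K(z,w) = \sum_{k=0}^\infty a_k \langle z,w \rangle^k, \qquad a_0 = 1, \quad a_k > 0.
\end{equation*}
Such a space is \emph{regular} if $a_k / a_{k+1} \to 1$. The principal examples are the spaces
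$\cD_a(\bB_d)$, with kernel $(1 - \langle z,w \rangle)^{-a}$ if $a > 0$ and with coefficients
$a_k = 1/(k+1)$ if $a = 0$. In both cases, $a_k$ is comparable to $(k+1)^{a-1}$.
The Dirichlet space is $\cD_0(\bB_1)$, the Drury--Arveson space is $\cD_1(\bB_d)$,
and the Hardy space is $\cD_d(\bB_d)$.

\subsection{Subhomogeneity}

Each restriction map in \eqref{eqn:n_point} is a unital completely contractive (u.c.c.)
representation of $\Mult(\cH)$ of dimension at most $n$. Allowing other representations
leads to the following notions from \cite{AHMR}.

\begin{defn}
  A unital operator algebra $\cA$ is \emph{topologically subhomogeneous} if there are $n \in \bN$
  and $C_1, C_2 > 0$ such that $\|\varphi\| \le C_1 \sup_\pi \|\pi(\varphi)\|$ for every $\varphi \in \cA$.
  Here $\pi$ runs through the unital homomorphisms $\cA \to M_k$ with $k \le n$ and $\|\pi\| \le C_2$.

  It is \emph{completely isometrically subhomogeneous} if there is $n \in \bN$ such that
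  $\|[\varphi_{ij}]\| = \sup_\pi \|[\pi(\varphi_{ij})]\|$ for every square matrix $[\varphi_{ij}]$ over $\cA$.
  Here $\pi$ runs through the u.c.c.\ homomorphisms $\cA \to M_k$ with $k \le n$.
\end{defn}

The main theorem of \cite{AHMR} states that $\Mult(\cD_a(\bB_d))$ is not topologically subhomogeneous
for $0 \le a < \frac{d+1}{2}$. Hartz, Richter and Shalit \cite{HRS} later obtained the same conclusion
for $0 < a < d$. The bound $a<d$ is sharp, since $\Mult(\cD_a(\bB_d)) = H^\infty(\bB_d)$ for $a \ge d$.
Our purpose is to give a simple proof of the following statement, which contains both results.

\begin{thm}
  \label{thm:top_intro}
  Let $d \in \bN$, let $a < d$ be a real number, and let $\cH$ be a unitarily invariant space on $\bB_d$
  with $a_k$ comparable to $(k+1)^{a-1}$. Then $\Mult(\cH)$ is not topologically subhomogeneous.
  In particular, no $n$-point multiplier norm is equivalent to the multiplier norm on $\Mult(\cH)$.
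\end{thm}

Negative values of $a$ are allowed. For $d=1$, they give the small Dirichlet spaces,
so the theorem answers the first question in \cite[Section 10.1]{AHMR}.

The second theorem of \cite{AHMR} concerns the completely isometric notion.
We give a direct proof of it as well.

\begin{thm}
  \label{thm:ci_intro}
  For a regular unitarily invariant space $\cH$ on $\bB_d$, the only way for $\Mult(\cH)$ to be completely
  isometrically subhomogeneous is that it coincides with $H^\infty(\bB_d)$, with equality of
  all matrix norms. In that case, it is completely isometrically subhomogeneous.
\end{thm}

\subsection{Earlier proofs}

The argument in \cite{AHMR} starts on the disc, where a function is replaced on a given matrix
by a Blaschke product of small degree. This uses Sarason's interpolation theorem and bounds for
the multiplier norms of disc automorphisms, with a separate logarithmic estimate for the Dirichlet space.
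The result is then carried to the ball by two embedding theorems for multiplier algebras,
both of which depend on a theorem of Kacnelson.

The proof in \cite{HRS} works on the ball from the outset. It runs a Schur algorithm, using the solution
of Gleason's problem in $H^\infty(\bB_d)$ and the automorphism invariance of $\Mult(\cD_a(\bB_d))$,
and it requires $a > 0$. This reduces the problem to the inequivalence of the multiplier norm and the
supremum norm, which for the whole range $a<d$ is proved in \cite[Section 9]{AHMR} by means of
inner functions on the ball. The method of \cite{HRS} also yields a von Neumann inequality for matrix tuples,
which ours does not.

Our proof uses none of these tools and has no case distinctions. The idea is easiest to see on the disc.
If a representation $\pi$ of small dimension is large on one power of $z$, then it is large on average
on the neighboring powers (Lemma \ref{lem:trace}). Hence it is very large on a sum of these powers with
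suitable unimodular coefficients. But orthogonality forces cancellation in the multiplier norm of
every such sum (Lemma \ref{lem:cancel}), so $\|\pi\|$ must be large.
On the ball, we apply the first step to the powers of $\langle z,\zeta \rangle$ and integrate over $\zeta$
in the sphere. The role of the monomials is then played by the homogeneous polynomials of Ryll and
Wojtaszczyk \cite{RW}, whose short construction we include.

Theorem \ref{thm:top_intro} is proved in Section \ref{sec:top}, and Theorem \ref{thm:ci_intro}
in Section \ref{sec:ci}. The two sections are independent. Section \ref{sec:questions} lists two questions.

\subsection{Notation}

Let $\sigma$ be normalized surface measure on $\partial \bB_d$, and let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$.
We write $\cP_k$ for the space of homogeneous holomorphic polynomials of degree $k$ and
$N_k = \binom{k+d-1}{d-1}$ for its dimension. The monomials are orthogonal in $L^2(\sigma)$, and
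$\|z^\alpha\|_2^2 = \alpha! / (|\alpha|!\, N_{|\alpha|})$; see \cite[Propositions 1.4.8 and 1.4.9]{Rudin}.
By the multinomial theorem,
\begin{equation}
  \label{eqn:kernel}
  N_k \langle z,\zeta \rangle^k \text{ is the reproducing kernel of } \cP_k \subset L^2(\sigma).
\end{equation}
Consequently, the norm of a unitarily invariant space $\cH$ is given in terms of the homogeneous expansion
$h = \sum_k h_k$ by
\begin{equation}
  \label{eqn:norm}
  \|h\|^2 = \sum_{k=0}^\infty \omega_k \|h_k\|_2^2, \qquad \omega_k = \frac{N_k}{a_k}.
\end{equation}
We abbreviate the multiplier norm by $\|\cdot\|_{\Mult}$. Finally, $\sgn \lambda = \lambda / |\lambda|$
for $\lambda \neq 0$, and $\sgn 0 = 0$.

\section{Topological subhomogeneity}
\label{sec:top}

Let $\cH$ be as in Theorem \ref{thm:top_intro} and put $t = (d-a)/2 > 0$. The weights $\omega_k$
in \eqref{eqn:norm} are comparable to $(k+1)^{2t}$. Passing to an equivalent norm on $\cH$ replaces
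the multiplier norm by an equivalent one, so in this section we may and do assume that
\begin{equation*}
  \|h\|^2 = \sum_{k=0}^\infty (k+1)^{2t} \|h_k\|_2^2.
\end{equation*}
We also set $\varepsilon = \min(\frac{1}{4}, \frac{t}{2})$.

The dimension of a representation enters only through the first lemma. It is a relative of the
Kreiss matrix theorem (see \cite{Spijker}) and of pointwise inequalities for exponential sums
(see \cite[Section 7]{Erdelyi}), and we claim no novelty for estimates of this type.

\begin{lem}
  \label{lem:trace}
  Let $T \in M_n$, let $x,y \in \bC^n$ and put $c_k = \langle T^k x, y \rangle$. Then for all $m \in \bN$,
  \begin{equation*}
    (m+1) |c_{3m}| \le n \sum_{k=2m}^{4m} |c_k|.
  \end{equation*}
\end{lem}

\begin{proof}
  The Toeplitz matrix
  \begin{equation*}
    [c_{3m+i-j}]_{i,j=0}^m = \big[ \langle T^i x, (T^*)^{3m-j} y \rangle \big]_{i,j=0}^m
  \end{equation*}
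  factors through $\bC^n$, so it has at most $n$ non-zero eigenvalues, counted with multiplicity.
  Each eigenvalue is bounded in modulus by the largest absolute row sum, and hence by $\sum_{k=2m}^{4m} |c_k|$.
  The sum of the eigenvalues is the trace, which is $(m+1) c_{3m}$.
\end{proof}

Next, we estimate the multiplier norm of a sum of $L$ bounded homogeneous polynomials.
The triangle inequality gives a bound of order $L^{1+t}$, and orthogonality improves on this.

\begin{lem}
  \label{lem:cancel}
  Let $g = g_1 + \cdots + g_L$, where $g_k \in \cP_k$ and $\|g_k\|_\infty \le 1$. Then $g \in \Mult(\cH)$ and
  \begin{equation*}
    \|g\|_{\Mult} \le 2^{t+1} L^{1+t-\varepsilon}.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $h = \sum_j h_j$ be a polynomial with $\|h\| \le 1$. Since $g_k h_j \in \cP_{k+j}$, we have
  \begin{equation*}
    \|g_k h_j\| \le \Big( 1 + \frac{L}{j+1} \Big)^t \|h_j\|.
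  \end{equation*}
  Write $h = h' + h''$, where $h'$ is the sum of the $h_j$ with $j + 1 \le \sqrt{L}$.
  For fixed $j$, the products $g_k h_j$ are orthogonal, so $\|g h_j\| \le L^{1/2} (2L)^t \|h_j\|$.
  Summing over the at most $\sqrt{L}$ terms of $h'$ and using the Cauchy--Schwarz inequality, we get
  \begin{equation*}
    \|g h'\| \le L^{3/4} (2L)^t.
  \end{equation*}
  For fixed $k$, the products $g_k h_j$ are again orthogonal, so $\|g_k h''\| \le (2 \sqrt{L})^t$.
  Summing over $k$ gives
  \begin{equation*}
    \|g h''\| \le L (2 \sqrt{L})^t.
  \end{equation*}
  Both bounds are at most $2^t L^{1+t-\varepsilon}$, and the polynomials are dense in $\cH$.
\end{proof}

In particular, all polynomials are multipliers. To produce bounded homogeneous polynomials,
fix $m \in \bN$ and define $Q_k: L^\infty(\sigma) \to \cP_k$ for $k \ge 2m$ by
\begin{equation*}
  (Q_k u)(z) = N_m \int u(\zeta) \langle z,\zeta \rangle^k \, d\sigma(\zeta).
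\end{equation*}
The following lemma is a form of the theorem of Ryll and Wojtaszczyk \cite{RW}. The idea of the proof,
which combines a bounded projection with an averaging argument, also goes back to them.

\begin{lem}
  \label{lem:RW}
  \leavevmode
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item $\|Q_k u\|_\infty \le \|u\|_\infty$ for all $k \ge 2m$ and $u \in L^\infty(\sigma)$.
    \item There is a function $u$ with $\|u\|_\infty \le 1$ and $\|Q_{3m} u\|_2 \ge 3^{-d}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) For $z,\zeta \in \partial \bB_d$, we have $|\langle z,\zeta \rangle|^k \le |\langle z,\zeta \rangle|^{2m}$,
  and \eqref{eqn:kernel} shows that $N_m \int |\langle z,\zeta \rangle|^{2m} \, d\sigma(\zeta) = 1$.

  (b) Let $p = \sum_i \xi_i p_i$, where $(p_i)$ is an orthonormal basis of $\cP_{3m} \subset L^2(\sigma)$
  and the $\xi_i$ are independent standard complex Gaussian variables. By \eqref{eqn:kernel}, for each
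  $\zeta \in \partial \bB_d$ the variable $p(\zeta)$ is Gaussian with variance
  $\sum_i |p_i(\zeta)|^2 = N_{3m}$. Hence $\bE \|p\|_1 = \frac{\sqrt{\pi}}{2} N_{3m}^{1/2}$,
  while $\bE \|p\|_2 \le N_{3m}^{1/2}$. We can therefore fix $p \in \cP_{3m}$ with $\|p\|_1 > \frac{1}{3} \|p\|_2$.

  Let $u = \sgn p$. By \eqref{eqn:kernel}, the operator $Q_{3m}$ is $N_m / N_{3m}$ times the orthogonal
  projection onto $\cP_{3m}$, and $N_m / N_{3m} = \prod_{i=1}^{d-1} \frac{m+i}{3m+i} \ge 3^{1-d}$. Thus
  \begin{equation*}
    \|Q_{3m} u\|_2 \|p\|_2 \ge \langle Q_{3m} u, p \rangle_{L^2(\sigma)} = \frac{N_m}{N_{3m}} \|p\|_1
    \ge 3^{-d} \|p\|_2. \qedhere
  \end{equation*}
\end{proof}

The three lemmas combine to give a quantitative version of Theorem \ref{thm:top_intro}.

\begin{thm}
  \label{thm:top}
  There are a constant $C$ and non-zero polynomials $f_m \in \cP_{3m}$, $m \in \bN$, such that
  \begin{equation*}
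    \|\pi(f_m)\| \le C\, n\, m^{-\varepsilon} \|\pi\| \, \|f_m\|_{\Mult}
  \end{equation*}
  for all $m,n \in \bN$ and all bounded homomorphisms $\pi: \Mult(\cH) \to M_n$.
\end{thm}

\begin{proof}
  Let $f_m = Q_{3m} u$, with $u$ as in Lemma \ref{lem:RW}\,(b). Multiplying the constant function $1$ by $f_m$
  shows that
  \begin{equation}
    \label{eqn:lower}
    \|f_m\|_{\Mult} \ge \|f_m\| = (3m+1)^t \|f_m\|_2 \ge 3^{-d} m^t.
  \end{equation}

  Given $\pi$, choose unit vectors $x,y \in \bC^n$ such that the functional
  $\ell(\varphi) = \langle \pi(\varphi) x, y \rangle$ satisfies $\ell(f_m) = \|\pi(f_m)\|$.
  For $\zeta \in \partial \bB_d$ and $k \ge 2m$, put
  \begin{equation*}
    c_k(\zeta) = \ell( \langle \cdot,\zeta \rangle^k ) = \langle T_\zeta^k x, y \rangle,
    \quad \text{where } T_\zeta = \pi( \langle \cdot,\zeta \rangle ).
  \end{equation*}
  Since $\cP_k$ is finite dimensional, $c_k$ is continuous and $\ell(Q_k v) = N_m \int v\, c_k \, d\sigma$
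  for all $v \in L^\infty(\sigma)$. Let $g_k = Q_k( \overline{\sgn c_k} )$, so that $g_k \in \cP_k$ and
  $\|g_k\|_\infty \le 1$ by Lemma \ref{lem:RW}\,(a). We apply Lemma \ref{lem:trace} to each $T_\zeta$
  and then Lemma \ref{lem:cancel} with $L = 4m$ to obtain
  \begin{align*}
    (m+1) \|\pi(f_m)\|
    &\le (m+1) N_m \int |c_{3m}| \, d\sigma
    \le n \sum_{k=2m}^{4m} N_m \int |c_k| \, d\sigma \\
    &= n\, \ell \Big( \sum_{k=2m}^{4m} g_k \Big)
    \le n \|\pi\| \, 2^{t+1} (4m)^{1+t-\varepsilon}.
  \end{align*}
  Dividing by $m+1$ and comparing with \eqref{eqn:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top_intro}]
  If $\Mult(\cH)$ were topologically subhomogeneous with constants $n$, $C_1$ and $C_2$, then
  Theorem \ref{thm:top} would give $1 \le C_1 C_2 C n m^{-\varepsilon}$ for every $m$, which is absurd.
  The statement about $n$-point norms follows because the restriction maps in \eqref{eqn:n_point}
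  are unital contractive representations of dimension at most $n$.
\end{proof}

\begin{rem}
  For $d=1$, Lemma \ref{lem:RW} and the integration are not needed. One takes $f_m = z^{3m}$,
  and each $g_k$ is a scalar multiple of $z^k$.
\end{rem}

\section{Completely isometric subhomogeneity}
\label{sec:ci}

In \cite[Section 4]{AHMR}, Theorem \ref{thm:ci_intro} is deduced from Arveson's boundary theorem \cite{Arveson}
and the description of the Toeplitz $C^*$-algebra of $\cH$ in \cite{GHX}. The boundary theorem exploits a gap
between norm and essential norm. We use such a gap directly, for the column of coordinate functions,
which also serves as a test in the applications given in \cite{AHMR}. The dimension enters through
another comparison of trace and rank: an operator of rank at most $n$ has Hilbert--Schmidt norm
at most $\sqrt{n}$ times its operator norm.

From now on, $\cH$ carries its original norm \eqref{eqn:norm}. Columns of multipliers are regarded as square
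matrices by adding zeros. The following result contains Theorem \ref{thm:ci_intro}.
The implication (ii) $\Rightarrow$ (iii) is a comparison of a familiar kind (cf.\ \cite[Section 6]{AHMR}).

\begin{thm}
  \label{thm:ci}
  For a regular unitarily invariant space $\cH$ on $\bB_d$, the following are equivalent:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $\Mult(\cH)$ is completely isometrically subhomogeneous;
    \item the sequence $(\omega_k)$ is non-increasing;
    \item $\Mult(\cH) = H^\infty(\bB_d)$ completely isometrically.
  \end{enumerate}
\end{thm}

\begin{proof}
  (i) $\Rightarrow$ (ii)
  Let $r_k = \omega_{k+1} / \omega_k$, so that $r_k \to 1$ by regularity. Since $\sum_i |z_i|^2 = 1$
  on the sphere,
  \begin{equation}
    \label{eqn:column}
    \sum_{i=1}^d \|z_i h\|^2 = \sum_{k=0}^\infty r_k \|h_k\|^2 \qquad (h \in \cH).
  \end{equation}
  In particular, polynomials are multipliers. Suppose that (i) holds with dimension bound $n$, but
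  $\rho = \sup_k r_k > 1$. Then $J = \{k : r_k = \rho\}$ is finite and non-empty, and
  $\eta = \rho - \sup_{k \notin J} r_k$ is positive. On the finite dimensional space
  $E = \bigoplus_{k \in J} \cP_k$, we have $\|\cdot\|_{\Mult} \le C \|\cdot\|$ for some $C$.

  Fix $q \in \bN$, and let $V$ be the span of the orthonormal vectors $e_j = z_1^j / \|z_1^j\|$, $1 \le j \le q$.
  Choose $R$ with $\|\cdot\|_{\Mult} \le R \|\cdot\|$ on $V$, and put $\delta = \eta / (2 R^2)$.
  Let $f \in V$ and $h \in \cH$ be unit vectors, and write $h = h' + h''$ with $h' \in E$ and $h'' \perp E$.
  Then $\|f h\| \le C + R \|h''\|$, so \eqref{eqn:column} gives
  \begin{equation*}
    \sum_{i=1}^d \|z_i h\|^2 + \delta \|f h\|^2
    \le \rho - \eta \|h''\|^2 + 2 \delta \big( C^2 + R^2 \|h''\|^2 \big) = \rho + 2 \delta C^2.
  \end{equation*}
  This bounds the squared multiplier norm of the column $(z_1,\ldots,z_d, \sqrt{\delta} f)^T$.
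  Hence, if $\pi: \Mult(\cH) \to M_k$ is a u.c.c.\ homomorphism with $k \le n$ and $x \in \bC^k$ is a unit vector, then
  \begin{equation*}
    \sum_{i=1}^d \|\pi(z_i) x\|^2 + \delta \|\Lambda\|^2 \le \rho + 2 \delta C^2,
    \quad \text{where } \Lambda: V \to \bC^k, \ f \mapsto \pi(f) x.
  \end{equation*}
  As $\Lambda$ has rank at most $n$, we have $\sum_{j=1}^q \|\pi(e_j) x\|^2 \le n \|\Lambda\|^2$. So the column
  \begin{equation*}
    \Psi = \big( z_1,\ldots,z_d, \sqrt{\delta/n}\, e_1, \ldots, \sqrt{\delta/n}\, e_q \big)^T
  \end{equation*}
  has squared norm at most $\rho + 2 \delta C^2$ under every such $\pi$. By (i), the same bound holds for
  $\|\Psi\|_{\Mult}^2$. Apply $\Psi$ to the unit vector $e_l = z_1^l / \|z_1^l\|$ for a fixed $l \in J$.
  The first $d$ entries contribute exactly $\rho$, and since $\|z_1^k\|^2 = 1/a_k$, we are left with
  \begin{equation*}
    \sum_{j=1}^q \frac{a_j a_l}{a_{j+l}} = \sum_{j=1}^q \|e_j e_l\|^2 \le 2 n C^2.
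  \end{equation*}
  The right-hand side does not depend on $q$, whereas the terms on the left tend to $a_l > 0$ by regularity.
  This is a contradiction.

  (ii) $\Rightarrow$ (iii)
  Let $\omega_\infty = \lim_k \omega_k$ and $S_k h = h_0 + \cdots + h_k$. For bounded holomorphic
  $h: \bB_d \to \bC^r$, summation by parts yields
  \begin{equation*}
    \|h\|^2 = \omega_\infty \|h\|_2^2 + \sum_{k=0}^\infty (\omega_k - \omega_{k+1}) \|S_k h\|_2^2,
  \end{equation*}
  and all coefficients are non-negative. If $\Phi \in M_r(H^\infty(\bB_d))$, then $S_k(\Phi h) = S_k(\Phi S_k h)$,
  so $\|S_k (\Phi h)\|_2 \le \|\Phi\|_\infty \|S_k h\|_2$. Thus $\|\Phi h\| \le \|\Phi\|_\infty \|h\|$.
  By density of the polynomials, $\Phi$ is a multiplier with $\|\Phi\|_{\Mult} \le \|\Phi\|_\infty$.
  The reverse inequality holds for every multiplier.

  (iii) $\Rightarrow$ (i)
  The matrix norms of $H^\infty(\bB_d)$ are computed by point evaluations.
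\end{proof}

\section{Questions}
\label{sec:questions}

\subsection{The number of test points}

For a space as in Theorem \ref{thm:top_intro}, let $\nu(m)$ be the least $n$ such that
$\|f\|_{\Mult} \le 2 \|f\|_{\Mult(\cH),n}$ for all polynomials $f$ of degree at most $m$.
Theorem \ref{thm:top} shows that $\nu(m) \ge c\, m^\varepsilon$ for some $c > 0$ and all large $m$.
We have made no attempt to optimize the exponent.

\begin{quest}
  How fast does $\nu(m)$ grow for the Dirichlet space and for the Drury--Arveson space?
\end{quest}

\subsection{General weights}

Theorem \ref{thm:ci} applies to every regular unitarily invariant space, while Lemma \ref{lem:cancel}
makes use of the particular growth of the weights.

\begin{quest}
  Which regular unitarily invariant spaces have a topologically subhomogeneous multiplier algebra?
\end{quest}

\end{document}
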